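\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amsfonts}

\title{Curves in Calabi-Yau threefolds:\\ the TQFT along the real line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Lax}{\mathcal{L}}
\newcommand{\zz}{\mathfrak{z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\cut}{\mathsf{cut}}
\newcommand{\join}{\mathsf{join}}
\newcommand{\Y}{\mathsf{Y}}

\begin{document}

\maketitle

\begin{abstract}
Bryan and Pandharipande expressed the degree $d$ local Gromov-Witten
invariants of a genus $g$ curve in a Calabi-Yau threefold as
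$\sum_{\alpha\vdash d}\lambda_\alpha^{g-1}$, for formal series
$\lambda_\alpha\in\Q[[t]]$ with known constant terms.

We prove that each $t^{2d}\lambda_\alpha$ extends to a non-negative,
periodic, real analytic function on the real line. We determine its period,
its real zeros with their multiplicities, and its leading term at every
zero. The constant term formula is the case $t=0$. It follows that the
$\lambda_\alpha$ are pairwise distinct, and that only finitely many local BPS
invariants are nonzero in each degree.
\end{abstract}

\section{Notation and results}\label{sec: results}

Gromov-Witten series are defined as formal expansions in a genus parameter.
For Calabi-Yau threefolds they are expected to be trigonometric functions of
that parameter. We study the functions which arise in this way from the
local theory of a curve.

Let $X$ be a non-singular curve of genus $g$. Let
$\overline{M}^{\bullet}(X,d)$ be the moduli space of degree $d$ stable maps
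with possibly disconnected domain and no contracted connected component. Let
$\pi$ and $f$ be its universal curve and universal map. The \textbf{local
invariants} of $X$ are the coefficients of
\[
Z_d(g)=\sum_{b\geq0}t^b\int_{[\overline{M}^{\bullet}(X,d)]^{vir}}
c_b\bigl(-R^{\bullet}\pi_*f^*(K_X\oplus\mathcal{O}_X)\bigr).
\]
Bryan and Pandharipande \cite{BP-TQFT} placed these series in a semisimple
TQFT $Z_d(-)$ over $\Q[[t]]$ and deduced the structure formula
\begin{equation}\label{eqn: structure}
Z_d(g)=\sum_{\alpha\vdash d}\lambda_\alpha^{g-1},\qquad
\lambda_\alpha=\left(\frac{d!}{\dim R_\alpha}\right)^2+O(t).
\end{equation}
Here $\lambda_\alpha$ belongs to the idempotent which reduces at $t=0$ to that
of the irreducible representation $R_\alpha$ of $S_d$. We put
\[
\Lambda_\alpha(t)=t^{2d}\lambda_\alpha(t),\qquad \Lambda_\emptyset=1 .
\]

The theory was extended to two equivariant parameters $t_1,t_2$ in
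\cite{BP-local}, and solved there by a recursion in each degree. Schimpf
\cite{Schimpf} later expressed the solution through Bethe roots, which are
power series at $e^{it}=0$. When $t_1=-t_2$, the analogue of $\Lambda_\alpha$
is the hook length product $\prod(2\sin(ht/2))^2$ \cite{BP-local}, and its
zeros can be read from the diagram of $\alpha$. The invariants $Z_d(g)$ are
the case $t_1=t_2$. There these results describe the set of the
$\Lambda_\alpha$ implicitly, as algebraic functions of $e^{it}$. To our
knowledge, the behavior of an individual $\Lambda_\alpha$ away from $t=0$ has
not been determined for general $d$. It is governed by the following rule.

\begin{definition}\label{def: labels}
Let $n\geq1$. Write a partition as $\mu=\rho\cup n\sigma$, where $\rho$
consists of the parts not divisible by $n$ and $n\sigma$ of the others. We
call $|\sigma|$ the \textbf{$n$-weight} of $\mu$, and we put
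\[
T_n(\rho\cup n\sigma)=\rho\cup n\sigma',
\]
where $\sigma'$ is the transpose of $\sigma$.

A \textbf{wall} in degree $d$ is a real number $2\pi a/n$, with $a/n$ in
lowest terms and $n\leq d$. For $\alpha\vdash d$, let $\alpha[t]$ be the left
continuous step function on $\R$, with values in partitions of $d$, which has
$\alpha[0]=\alpha$ and changes by $T_n$ across each wall $2\pi a/n$.
\end{definition}

\begin{theorem}\label{thm: main}
For every $\alpha\vdash d$, the series $\Lambda_\alpha$ converges near $0$ and
extends to a real analytic function on $\R$ with the following three
properties:
\begin{enumerate}
\item[(i)] $\Lambda_\alpha(t)>0$ if $t$ is not a wall.
\item[(ii)] Let $t_0=2\pi a/n$ be a wall, let $\alpha[t_0]=\rho\cup n\sigma$,
and let $w=|\sigma|$. Let $\gamma\vdash d-nw$ be the partition with
$\gamma[t_0]=\rho$. Then $\Lambda_\gamma(t_0)>0$ and
\[
\Lambda_\alpha(t)=\Lambda_\gamma(t_0)\,n^{3w}
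\left(\frac{w!}{\dim R_\sigma}\right)^2(t-t_0)^{2w}
+O\bigl((t-t_0)^{2w+1}\bigr).
\]
\item[(iii)] $\Lambda_\alpha(t+2\pi)=\Lambda_{\alpha[2\pi]}(t)$.
\end{enumerate}
\end{theorem}

At $t_0=0$, part (ii) is the constant term formula in (\ref{eqn:
structure}). Thus the gauge theory of a symmetric group, which describes
$Z_d(-)$ at $t=0$, reappears whenever $e^{it}$ is a root of unity.

For $d=2$, the formula of \cite{BP-TQFT,BP-local} gives the two functions
\begin{equation}\label{eqn: degree two}
64\sin^4(t/2)\,\bigl(1\pm\sin(t/2)\bigr).
\end{equation}
The second vanishes at $\pi$ with leading term $8(t-\pi)^2$, in agreement with
(ii). For $d=4$, the theorem gives the following orders of vanishing and
periods.
\[
\begin{array}{c|ccccccc|c|c}
\alpha\ \backslash\ t/2\pi&0&\frac14&\frac13&\frac12&\frac23&\frac34&1&
\alpha[2\pi]&\text{period}\\[2pt] \hline
(4)&8&0&0&0&0&0&8&(1^4)&6\pi\\
(3,1)&8&0&0&2&0&0&8&(2,1,1)&4\pi\\
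(2,2)&8&0&0&4&0&2&8&(4)&6\pi\\
(2,1,1)&8&0&2&0&2&0&8&(3,1)&4\pi\\
(1^4)&8&2&0&4&0&0&8&(2,2)&6\pi
\end{array}
\]

The constant terms in (\ref{eqn: structure}) do not distinguish the
partitions of $d$, but the zeros do. Hence the number of terms in the
structure formula cannot be reduced:

\begin{cor}\label{cor: distinct}
The first positive zero of $\Lambda_\alpha$ is $2\pi/\ell(\alpha)$. The orders
of $\Lambda_\alpha$ at the points $2\pi/n$, $2\leq n\leq d$, determine
$\alpha\vdash d$. In particular, the $p(d)$ series $\lambda_\alpha$ are
distinct, and the sequence $g\mapsto Z_d(g)$ satisfies no linear recursion of
order less than $p(d)$ over $\Q((t))$. The least period of $\Lambda_\alpha$ is
$2\pi$ times the length of the orbit of $\alpha$ under
$\alpha\mapsto\alpha[2\pi]$.
\end{cor}

The local BPS invariants of \cite{BP-BPS} are defined by
\[
\log\sum_{d\geq0}t^{d(2g-2)}Z_d(g)\,x^d=\sum_{d,k\geq1}\sum_{h\geq0}
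\frac{n_{d,h}(g)}{k}\Bigl(2\sin\frac{kt}{2}\Bigr)^{2h-2}x^{kd}.
\]
They need not be integers \cite{BP-rigidity}. However, the finiteness part of
the local Gopakumar-Vafa conjecture holds in all degrees (see
\cite{Ionel-Parker} for the case $t_1=-t_2$):

\begin{cor}\label{cor: BPS}
For $g\geq1$, the series $t^{d(2g-2)}Z_d(g)$ is a polynomial in
$\sin^2(t/2)$, and is positive for real $t\notin2\pi\Z$. For fixed $d$ and $g$,
we have $n_{d,h}(g)=0$ for all large $h$.
\end{cor}

We prove Theorem~\ref{thm: main} by deforming $t_2/t_1$ from $1$ to $0$,
where the theory can be diagonalized explicitly. Following eigenlines over a
real parameter space is a method developed for Gaudin models, see
\cite{HKRW}. Involutions like $T_n$ appear in a conjecture of Bezrukavnikov
on combinatorial wall-crossing, see \cite{Dobrovolska}. The results we take
from the literature are listed in Section~\ref{sec: equivariant}.

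\section{Operators of finite order}\label{sec: finite order}

Let $\F=\C[p_1,p_2,\dots]=\bigoplus\F_d$, with $\deg p_k=k$, and let
$\partial_k=\partial/\partial p_k$. The Hall form is
$(p_\mu,p_\nu)=\delta_{\mu\nu}\,\zz(\mu)$, where $\zz(\mu)$ is the order of the
centralizer of a permutation of type $\mu$. Norms and normality refer to the
associated Hermitian form. The \textbf{length} of $p_\mu$ is $\ell(\mu)$. Let
\[
\cut=\frac12\sum_{i,j}(i+j)\,p_ip_j\partial_{i+j},\qquad
\join=\frac12\sum_{i,j}ij\,p_{i+j}\partial_i\partial_j,
\]
and $F=\cut+\join$. The Schur functions satisfy $Fs_\mu=c(\mu)s_\mu$, where
$c(\mu)$ is the sum of the contents (column minus row) of the boxes of $\mu$.

A degree preserving operator on $\F$ has a unique expansion $\sum
x_{\nu\mu}p_\nu\partial_\mu$. It has \textbf{finite order} if
$\ell(\mu)+\ell(\nu)$ is bounded on the nonzero terms. Such operators are closed
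under products and transposes. Each $x_{\nu\mu}$ is a finite linear combination
of matrix entries. So the Taylor coefficients of a holomorphic family of
bounded order have finite order.

The spectrum of $F$ has many multiplicities. The next result lets us ignore
them.

\begin{proposition}\label{prop: Schur}
An operator $B$ of finite order which commutes with $F$ is diagonal in the
Schur basis.
\end{proposition}

\textsc{Proof:} Put $B_{\mu\nu}=(s_\mu,Bs_\nu)$. This vanishes unless
$c(\mu)=c(\nu)$. If $N$ exceeds the order of $B$, then
$(\operatorname{ad}p_1)^NB=0$, so
\begin{equation}\label{eqn: ad}
\sum_{j=0}^N(-1)^j\binom Nj\,(s_\kappa,\,p_1^{N-j}Bp_1^js_\nu)=0 .
\end{equation}
Suppose $B$ is not diagonal. Let $r$ be the first row in which some pair
$\mu,\nu$ with $B_{\mu\nu}\neq0$ differs. After transposing $B$, we may assume
$\mu_r>\nu_r$.

Let $\epsilon_i$ denote a box in row $i$. Let $i\leq r$, and suppose that
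$\kappa=\mu+N\epsilon_i$ is a partition. By the Pieri rule, (\ref{eqn: ad}) is
a relation among entries $B_{\tilde\mu\tilde\nu}$, where $\tilde\mu$ is $\kappa$
with $N-j$ boxes removed and $\tilde\nu$ is $\nu$ with $j$ boxes added.
Consider a nonzero entry. It has $\tilde\mu_k=\tilde\nu_k$ for $k<i$, so no box
is removed or added above row $i$. Since $c(\tilde\mu)=c(\tilde\nu)$, the
contents of the $N$ removed and added boxes have sum
\[
c(\kappa)-c(\mu)=\sum_{k=1}^N(\mu_i-i+k).
\]
The removed boxes contribute at most $\sum_{k>j}(\mu_i-i+k)$, and the added
boxes at most $\sum_{k\leq j}(\nu_i-i+k)$. These bounds are attained only when
all the boxes lie in row $i$. As $\nu_i\leq\mu_i$, we must have
$\tilde\mu=\mu+j\epsilon_i$ and $\tilde\nu=\nu+j\epsilon_i$. If $i=r$, we must
also have $j=0$.

For $i<r$, relation (\ref{eqn: ad}) therefore shows that
$B_{\mu+j\epsilon_i,\nu+j\epsilon_i}\neq0$ for some $1\leq j\leq N$. By
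repeating this step we can make the first row of $\mu$ and $\nu$ as long as we
like, then the second, and so on up to row $r-1$. Then $\mu+N\epsilon_r$ is a
partition, and (\ref{eqn: ad}) with $i=r$ reads $B_{\mu\nu}=0$. This is a
contradiction. \qed

\begin{lemma}\label{lem: bounded}
A bounded operator of finite order is a scalar.
\end{lemma}

\textsc{Proof:} Using exponent vectors, write the operator as
\[
\sum p^{a}\,f_{ab}(p_1\partial_1,p_2\partial_2,\dots)\,\partial^{b},
\]
where $a$ and $b$ have disjoint supports. Each $f_{ab}$ is a polynomial in any
finite set of its variables. The matrix entry between the normalized monomials
$p^{m+b}$ and $p^{m+a}$ is a nonzero constant times
\[
f_{ab}(m)\sqrt{(m+a)!\,(m+b)!}\,/m! .
\]
If this is bounded in $m$, then $f_{ab}$ is constant, and is zero unless
$a=b=0$. \qed

\section{The equivariant TQFT}\label{sec: equivariant}

We use the equivariant theory of \cite{BP-local}, with genus parameter $t$ and
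\[
t_1=1,\qquad t_2=\tau=\eta^2,\qquad \hbar=1+\tau,\qquad q=e^{it}.
\]
The variable called $q$ in the references is our $-q$. The state space is
$\F_d$, with the form and the basis of relative conditions
\[
\langle p_\mu,p_\nu\rangle=\delta_{\mu\nu}\,\zz(\mu)\tau^{\ell(\mu)},\qquad
e_\mu=\frac{p_\mu}{\zz(\mu)\tau^{\ell(\mu)}}.
\]
The map $Up_\mu=\eta^{-\ell(\mu)}p_\mu$ takes the Hall form to
$\langle\,,\rangle$. For an operator $B$ we write $\hat B=U^{-1}BU$. We will
need five known results.

\medskip
\noindent\textbf{(A) The product} \cite{BP-local}. The invariants
$\langle e_\xi*e_\mu,e_\nu\rangle$ of $\C^2\times\mathbb{P}^1$ relative to three
fibers define a commutative associative product on $\F_d$, with unit
$\one=e_{(1^d)}$. They are obtained by exponentiating connected invariants. A
connected invariant is $\tau^{-1}$ times a polynomial in $\tau$ of degree at
most $d+2-\ell(\xi)-\ell(\mu)-\ell(\nu)$. Multiplication by $e_{(2,1^{d-2})}$
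is $M-\frac{d\hbar}{2}\cot\frac t2$, where
\[
M=\hbar\sum_k\omega_k\,p_k\partial_k+\cut+\tau\,\join,\qquad
\omega_k=\frac{k^2}{2}\cot\frac{kt}{2}.
\]
At $t=0$ the idempotents are multiples of the $Us_\alpha$. At $\tau=-1$ the
product does not depend on $t$.

\medskip
\noindent\textbf{(B) The Calabi-Yau cap} \cite{BP-TQFT,BP-local}. The cap of
level $(-1,0)$ is the invertible element
\[
C=C_d=\sum_{\mu\vdash d}c_{\mu_1}c_{\mu_2}\cdots\,e_\mu,\qquad
c_k=\frac{(-1)^{k-1}}{2\sin(kt/2)} .
\]
The Frobenius algebra of $Z_d(-)$ is obtained at $\tau=1$. It has the Hall
form, the product $t^{-d}\,C^{-1}*x*y$, and the unit $t^dC$.

\medskip
\noindent\textbf{(C) Poles} \cite{PP-rationality}. The local Gromov-Witten and
stable pairs theories of curves agree \cite{BP-local,OP-DT,MPT}. In degree $d$,
the stable pairs series of any level, with or without stationary descendents,
are rational in $q$. Their poles in $\C^*$ are roots of unity of order at most
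$d$. The coefficients in $t$ are Laurent polynomials in $\tau$, so
multiplication by $C^{-1}$ has entries in $\C[\tau^{\pm1}]\otimes\C(q^{1/2})$.

The operators $e_\xi*$ have entries in $\C[\tau]\otimes\C(q)$ and are regular at
$q=1$ and $q=0$. At $q=0$ they give the equivariant cohomology ring of
$\operatorname{Hilb}^d(\C^2)$. Its idempotents are multiples of the Jack
functions $J_\mu^{(-1/\tau)}$, evaluated at the power sums $p_k/(i\tau)$, see
\cite{OP-Hilb}.

\medskip
\noindent\textbf{(D) Bethe roots} \cite{Schimpf}. Let
\[
\phi(Y)=\frac{Y}{Y-\hbar},\qquad
S(Y)=\frac{(Y+1)(Y+\tau)(Y-\hbar)}{(Y-1)(Y-\tau)(Y+\hbar)} .
\]
For each $\mu\vdash d$, the equations
\begin{equation}\label{eqn: Bethe}
q=\phi(Y_i)\prod_{j\neq i}S(Y_i-Y_j),\qquad 1\leq i\leq d,
\end{equation}
have a solution in $\Q(\tau)[[q]]$ at which no numerator or denominator
vanishes. Its constant terms are $-k-l\tau$, for $l\geq0$ and $0\leq
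k<\mu_{l+1}$.

Pushing a stable pair forward to the curve and restricting to a point gives a
complex of rank $d$. Let $\Y_m$ be the operator defined by inserting
$m!\operatorname{ch}_m$ of this complex. It is multiplication by an element of
$\F_d$, and it is regular at $q=0$. The joint eigenvalues of the $\Y_m$ are the
power sums $\sum_iY_i^m$ of the $p(d)$ solutions above. This is Schimpf's
formula in genus $1$ and level $(0,0)$, which computes the traces of all
products of the $\Y_m$. The equations go back to Nekrasov and Shatashvili, see
also \cite{AO}.

\medskip
\noindent\textbf{(E) Descendents} \cite{PP-toric}. The stable pairs cap with one
descendent of the class of a point in $\C^2\times\mathbb{P}^1$ is a finite
linear combination of Gromov-Witten caps with one or more descendents of that
class. The coefficients are polynomial in $\tau$ and independent of $d$.

\medskip
As a check on signs, (A) and (B) reproduce (\ref{eqn: degree two}), with the
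upper sign for $\alpha=(2)$. We now draw some consequences.

\begin{lemma}\label{lem: finite order}
Each $\Y_m$ has finite order and is polynomial in $\tau$. At $\tau=0$ it is a
derivation of the polynomial ring $\F$.
\end{lemma}

\textsc{Proof:} The sum of the units over all $d$ is $e^{p_1/\tau}$. By the
Koszul resolution of the origin of $\C^2$, the insertion defining $\tau\Y_m$ is
a $\Q[\tau]$-linear combination of descendents of a point. A connected
Gromov-Witten cap with profile $\mu$ and point descendents of orders $k_i$ is a
polynomial in $t_1,t_2$ of degree $\sum(k_i+2)-|\mu|-\ell(\mu)$. It therefore
vanishes for all but finitely many $\mu$. By (E), $\Y_m$ is multiplication by
$\tau^{-1}f_m\,e^{p_1/\tau}$, where $f_m$ is a polynomial in $\tau$ and the
$p_k$ which vanishes at $p=0$.

Consider multiplication by $\tau^{-\ell(\xi)}p_\xi\,e^{p_1/\tau}$. It counts
covers with profile $\xi\cup(1,\dots,1)$ over the first point, where the parts
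of $\xi$ are distinguished. By the unit axiom, the components without a
distinguished part contribute the identity operator. By (A), a component
carrying a subset $\zeta$ of the parts of $\xi$ contributes terms
$\tau^{\ell(\mu)-1}p_\nu\partial_\mu$, with coefficients polynomial in $\tau$
and with
\[
\ell(\mu)+\ell(\nu)\leq2+|\zeta|-\ell(\zeta).
\]
The operator is a sum of normally ordered products of at most $\ell(\xi)$ such
terms. So it has finite order and is polynomial in $\tau$. If $\ell(\xi)=1$, it
is a derivation modulo $\tau$. The monomials $p_\xi$ of $f_m$ with
$\ell(\xi)>1$ contribute multiples of $\tau$ to $\Y_m$. \qed

\medskip
An \textbf{eigenline} will mean a joint eigenline of the operators $e_\xi*$ on
$\F_d$. The coefficient of $p_1^d$ in $e_\xi*v$ is the coefficient of $p_\xi$ in
$v$, also at $\tau=0$. So an eigenline is determined by its eigenvalues.
Wherever the $e_\xi*$ are defined and diagonalizable, there are thus exactly
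$p(d)$ eigenlines, and they vary holomorphically.

At $\tau=0$, the operator $M$ is triangular with diagonal entries
$\sum_i\omega_{\mu_i}$. These are distinct functions of $t$, so $M$ has simple
spectrum generically. Moreover
\[
\hat M=\hbar\sum_k\omega_k\,p_k\partial_k+\eta F
\]
is normal when $t$ and $\eta$ are both real or both imaginary. On these two
loci, $\hat B$ is therefore normal for every multiplication operator $B$,
generically and hence wherever it is defined.

If $B$ is regular at $\tau=0$, then the entry of $\hat B$ from $p_\mu$ to
$p_\nu$ satisfies
\begin{equation}\label{eqn: length}
\hat B_{\nu\mu}=\eta^{\ell(\nu)-\ell(\mu)}B_{\nu\mu}
=O\bigl(\eta^{|\ell(\nu)-\ell(\mu)|}\bigr),
\end{equation}
because $\hat B$ is symmetric for the Hall form.

By (D), an eigenline has a multiset of \textbf{roots} $Y_1,\dots,Y_d$, which
varies continuously. Since $S(Y)S(-Y)=1$, equations (\ref{eqn: Bethe}) give
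\begin{equation}\label{eqn: subset}
q^{|I|}=\prod_{i\in I}\phi(Y_i)\prod_{i\in I,\ j\notin I}S(Y_i-Y_j)
\end{equation}
for every set $I$ of roots. This holds for generic $(q,\tau)$. By continuity,
it holds whenever no denominator on the right vanishes.

\section{The specialization $\tau=0$}\label{sec: tau=0}

In this section $\tau=0$, so $M$ is a derivation. We diagonalize it using the
Lax pair of the intermediate long wave equation \cite{KAS}. Let $\e_n$ be the
point with $p_n=1$ and all other $p_k=0$, and put
\[
\Delta_{m,k}=m-k\,\frac{1-q^m}{1-q^k}.
\]

\begin{lemma}\label{lem: Lax}
There are polynomials $P_k=p_k+(\text{longer monomials})\in\F_k$ with
$MP_k=\omega_kP_k$. Their coefficients are polynomials in the
$\Delta_{m,k}^{-1}$, $0<m<k$, and
\begin{equation}\label{eqn: P at e}
P_{nk}(\e_n)=\prod_{m=1}^{k-1}\frac{-i}{\Delta_{nm,nk}} .
\end{equation}
\end{lemma}

\textsc{Proof:} Let $u=\sum p_mz^m$ and $D=z\partial_z$, and let a dot denote
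the action of $M$. Then $\dot u=\sum\omega_mp_mz^m+uDu$. Let
$\beta=-k/(1-q^k)$ and
\[
\Lax=D+iu+\beta(1-q^D),\qquad
B=\frac i2D^2+i\beta D+f,\qquad f=\sum_m\frac{m\,p_mz^m}{q^m-1}.
\]
Put $B^+=q^DBq^{-D}$. Using $f(qz)-f(z)=Du$, we find
\[
B^+\Lax-\Lax B=iu\,Du-\tfrac12D^2u-Df=i\dot u=\dot\Lax .
\]
We have $\Lax z^m=\Delta_{m,k}z^m+iuz^m$ and $\Delta_{0,k}=\Delta_{k,k}=0$. So
there are unique $\psi=1+\psi_1z+\dots+\psi_{k-1}z^{k-1}$ and $P_k$ with
\[
\Lax\psi=iP_kz^k+O(z^{k+1}).
\]
The recursion for $\psi$ gives the claims about the coefficients, including
(\ref{eqn: P at e}). Now apply $M$. Since $\frac i2k^2+i\beta k=\omega_k$,
\[
\Lax(\dot\psi-B\psi)=i(\dot P_k-\omega_kP_k)z^k+O(z^{k+1}).
\]
The series $\dot\psi-B\psi$ has no constant term, so this equation forces it to
be $O(z^k)$. Then the left side is $O(z^{k+1})$. \qed

\medskip
For $0<m<k$, the quantity $\Delta_{m,k}$ is nonzero in two cases. The first is
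$|q|=1$ and $q^k\neq1$, because $k/(1-q^k)$ has real part $k/2$. The second is
$0\leq q<1$, because $k/(1-q^k)$ increases with $k$. So for $0\leq q<1$, and
for real $t$ off the walls, the products $P_\mu=\prod P_{\mu_i}$ form a basis
of $\F_d$. They span the eigenlines, since $M$ has simple spectrum for generic
$q$.

Let $J$ be an open interval between consecutive walls. The eigenlines form a
covering space of the strip $\{t\in J,\ 0\leq\tau\leq1\}$, which is necessarily
trivial.

\begin{definition}
An eigenline over this strip has \textbf{label} $\mu$ if it lies on the sheet
which contains $P_\mu$.
\end{definition}

\begin{lemma}\label{lem: strings}
The roots of $P_\mu$ are the union, over the parts $k$ of $\mu$, of the strings
\[
\Bigl\{\frac{k}{1-q^{-k}}-l\ :\ 0\leq l<k\Bigr\}.
\]
\end{lemma}

\textsc{Proof:} The $\Y_m$ are derivations, so the roots of $P_\mu$ are the
union of the roots of its factors. We treat $P_k$ by induction on $k$, and we
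may take $q$ small. By (D) for the partition $(k)$, some eigenline has roots
close to $0,-1,\dots,1-k$. Divide them into maximal strings with exact step
$1$. For such a string $I$, all the factors $S$ in (\ref{eqn: subset}) equal
$1$. Thus $q^{|I|}=Y/(Y-|I|)$, where $Y$ is the first root of $I$. This forces
$Y$ to be close to $0$, so there is only one string, and it is as stated. By
induction, a product $P_\mu$ with $\ell(\mu)>1$ has several roots close to $0$.
So the eigenline is that of $P_k$. \qed

\section{The TQFT at a root of unity}\label{sec: wall}

Fix $t_0=2\pi a/n$ in lowest terms and put $\delta=t-t_0$. We work in all
degrees at once. Write
\[
\F=\F'\otimes\F'',
\]
where $\F''$ is generated by the $p_{nk}$ and $\F'$ by the other $p_k$. We
identify $\F''$ isometrically with $\F$ by $p_{nk}\mapsto\sqrt n\,p_k$. This
defines a grading $\F''_w$ and Schur functions $s_\sigma\in\F''$. Let
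$W=\sum_kk\,p_{nk}\partial_{nk}$ be the operator of $n$-weight.

\begin{theorem}\label{thm: wall}
The eigenlines extend real analytically across $t=t_0$ for all $0<\tau\leq1$.
The eigenline with label $\rho\cup n\sigma$ for $t<t_0$ has the following
properties:
\begin{enumerate}
\item[(i)] It has label $\rho\cup n\sigma'$ for $t>t_0$.
\item[(ii)] At $t_0$ it is spanned by $U(v_\rho\otimes s_\sigma)$, where the real
unit vector $v_\rho\in\F'$ depends on $\tau$ but not on $\sigma$.
\item[(iii)] If $v$ is a unit vector spanning it, then $\langle v,\one\rangle$
vanishes at $t_0$ to order exactly $(n-1)|\sigma|$.
\end{enumerate}
\end{theorem}

The product $*$ may have a pole at $t_0$. We first construct multiplication
operators which do not. Let
\[
Y_*=\frac{\hbar}{1-e^{-i\delta}},\qquad\text{so that}\quad
\phi(Y_*)=e^{i\delta}.
\]

\begin{proposition}\label{prop: estimate}
\begin{enumerate}
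\item[(i)] For each $d$ there is a constant $K$ such that, for small real
$\delta\neq0$ and $0<\tau\leq1$, every root satisfies
\[
|Y|\leq K\qquad\text{or}\qquad|Y-Y_*|^2\leq K\,(1+\sqrt\tau/|\delta|).
\]
\item[(ii)] Fix $\tau$ and let $\delta\to0$. If exactly $m$ roots of an eigenline
remain bounded, then their limit points satisfy a bound which depends on $m$
but not on $d$.
\end{enumerate}
\end{proposition}

The proof is given in Appendix~\ref{appendix}. For $j\geq0$, let $A_j$ and
$H_j$ be the finite linear combinations of the $\Y_m$ with eigenvalues
\[
\sum_iY_i^j\Bigl(1-\frac{Y_i}{Y_*}\Bigr)^{2j+1}
\qquad\text{and}\qquad
\delta^j\sum_i(Y_i-Y_*)^{2j}\Bigl(\frac{Y_i}{Y_*}\Bigr)^{2j+1}.
\]
They have finite order. Put $r=|\delta|+|\eta|$. By Proposition~\ref{prop:
estimate}(i), a bounded root contributes $O(1)$ to the first sum and
$O(\delta^{j+1})$ to the second. An unbounded root contributes
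$O(|\delta|^{1/2})$ and $O(r^j)$.

The norm of a normal operator is its spectral radius. So $A_j$ and $H_j$ have no
pole along $\delta=0$, and are holomorphic near $\{\delta=0,\
0\leq\tau\leq1\}$. By (\ref{eqn: length}), $\hat A_j$ and $\hat H_j$ are
holomorphic in $(\delta,\eta)$ at the origin, and the same bound gives
\[
\hat H_j=h_j(\delta,\eta)+O(r^{j+1}),
\]
where $h_j$ is a homogeneous polynomial of degree $j$.

At $\eta=0$, the operators $\hat A_j$ and $\hat H_j$ are diagonal in the basis
$p_\mu$, with the eigenvalues of $P_\mu$. Let $\mu=\rho\cup n\sigma$. By
Lemma~\ref{lem: strings}, $\hat A_j(0,0)$ acts on $p_\mu$ by the $j$-th power
sum of the strings of $\rho$ at $t_0$. The largest real part in a string of
length $k$ is $k/2$, so these power sums determine $\rho$. Hence the joint
eigenspaces of the $\hat A_j(0,0)$ are the spaces $p_\rho\F''$. The $h_j$
preserve them. We fix $\rho$ and regard the $h_j$ as commuting operators of
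finite order on $\F''$. They are normal for real $(\delta,\eta)$.

\begin{lemma}\label{lem: simple}
For real $(\delta,\eta)\neq0$, the $h_j$ have simple joint spectrum on $\F''_w$.
\end{lemma}

\textsc{Proof:} By Lemma~\ref{lem: strings},
\[
h_j(\delta,0)=\delta^j\sum_kb_j(nk)\,p_{nk}\partial_{nk},\qquad
b_j(k)=\sum_{l=0}^{k-1}\Bigl(\frac{k-1}{2}-l\Bigr)^{2j}.
\]
Here $b_j$ is an odd polynomial of degree $2j+1$. So the matrix $(b_j(nk))$,
with $0\leq j<w$ and $1\leq k\leq w$, is invertible. This settles the case
$\eta=0$.

Let $\Xi_j(\delta)$ be the derivation of $\F''=\F/(p_k:\ n\text{ does not divide
}k)$ induced by $H_j|_{\tau=0}$. Let $\xi_j$ be the part of $\Xi_j(0)$ which
raises length by exactly $j$. It is a derivation, and $\xi_0=nW$. From
(\ref{eqn: length}) and $\hat H_j=O(r^j)$ we obtain two facts. For $l\leq j$,
the part of $\Xi_j$ which raises length by $l$ is $O(\delta^{j-l})$. For
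$j\geq1$, the operator $h_j$ raises length by at most $j$, and its top part is
$\eta^j\xi_j$.

Consider the $w\times w$ matrix $a_{jk}=(\Xi_jp_{nk})(\e_n)$. By the first
fact, $a_{jk}(0)=0$ for $k\leq j$. The change of coordinates from the $p_{nk}$
to the images of the $P_{nk}$ has Jacobian $1$, so
\[
\det(a_{jk})=\det\bigl(\delta^j(b_j(nk)+O(\delta))\bigr)
\prod_{k=1}^wP_{nk}(\e_n).
\]
We have $\Delta_{nm,nk}=\frac i2n^2m(k-m)\delta+O(\delta^2)$. By (\ref{eqn: P at
e}), $P_{nk}(\e_n)$ has a pole of order exactly $k-1$. So $\det(a_{jk}(0))\neq0$,
and all the diagonal entries $a_{j,j+1}(0)$ are nonzero. Thus the vector fields
$\xi_0,\dots,\xi_{w-1}$ span the tangent space of
$\operatorname{Spec}\C[p_n,\dots,p_{nw}]$ at $\e_n$.

Now let $\eta\neq0$. A joint eigenspace of dimension at least $2$ contains a
vector $v\neq0$ with $v(\e_n)=0$. Let $v^+$ be its part of greatest length, say
$\ell$. If the $j_i$ are positive with sum $w-\ell$, then
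\[
\eta^{w-\ell}(\xi_{j_1}\xi_{j_2}\cdots v^+)(\e_n)=(h_{j_1}h_{j_2}\cdots v)(\e_n)=0 .
\]
For any other sum, $(\xi_{j_1}\xi_{j_2}\cdots v^+)(\e_n)$ vanishes for reasons of
length. Since $\xi_0$ is a scalar on $\F''_w$, all derivatives of $v^+$ vanish
at $\e_n$. This is a contradiction. \qed

\begin{lemma}\label{lem: half circle}
Let $(\delta,\eta)=(\cos\theta,\sin\theta)$. The joint eigenline of the $h_j$
which is spanned by $p_{n\sigma}$ at $\theta=\pi$ is spanned by $s_\sigma$ at
$\theta=\pi/2$, and by $p_{n\sigma'}$ at $\theta=0$.
\end{lemma}

\textsc{Proof:} We first reduce to $t_0=0$. We have
\[
\omega_{nk}=\frac{nk}{\delta}-\frac{n^3k^3\delta}{12}+O(\delta^3).
\]
So the diagonal block of $\hat M$ on $p_\rho\F''_w$ is a scalar plus
$n^{3/2}\eta\,G+O(r^3)$, where, after identifying $\F''$ with $\F$,
\[
G=F-\frac{\varepsilon}{12}\sum_kk^3p_k\partial_k,\qquad
\varepsilon=n^{3/2}\delta/\eta .
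\]
This is the quantum KdV Hamiltonian of \cite{Buryak-Rossi}. The blocks between
$p_\rho\F''_w$ and its orthogonal complement are $O(r)$ for $\hat M$ and
$O(r^{j+1})$ for $\hat H_j$. So the terms of degree $j+1$ in the diagonal block
of $[\hat M,\hat H_j]=0$ give $[G,h_j]=0$.

Set $\eta=1$ and regard $h_j$ as a polynomial in $\varepsilon$. Let $h_j^0$ be
the corresponding polynomials for $t_0=0$. They commute with the same $G$. By
Lemma~\ref{lem: simple} and Proposition~\ref{prop: Schur}, they have joint
eigenvectors $s_\mu(\varepsilon)=s_\mu+O(\varepsilon)$. Suppose that
$B=[h_j,h_k^0]$ is nonzero. Its lowest nonzero coefficient in $\varepsilon$ has
finite order and commutes with $F$, so it is diagonal in the Schur basis. But
$(s_\mu(\varepsilon),Bs_\mu(\varepsilon))=0$, since $h_k^0$ is symmetric. So that
coefficient vanishes, a contradiction. The two families therefore commute, and
have the same eigenlines for every real $\varepsilon$.

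Now let $t_0=0$. Consider the rectangle
\[
0\leq q\leq1,\qquad-1\leq\tau\leq0,
\]
with the corner $(q,\tau)=(1,0)$ removed, and take $\eta=-i|\tau|^{1/2}$. By
Sections~\ref{sec: equivariant} and~\ref{sec: tau=0}, the eigenlines form a
trivial covering of this region. Follow the sheet which contains $Us_\sigma$ on
the edge $q=1$. It is constant along the edge $\tau=-1$, by (A). By (C), it is
the Jack function $J_\sigma$ along the edge $q=0$.

Define $g_k$ by $\sum g_kz^k=\exp\sum ip_kz^k/k$. For every $\tau<0$, the
function $J_\sigma$ is a combination of the products $g_\mu$ with $\mu\geq\sigma$
in the dominance order \cite[VI.10]{Macdonald}. In particular $g_k$ spans an
eigenline for all $\tau$, so it is a multiple of $P_k|_{q=0}$. The sheet
therefore contains $P_\mu$ on the edge $\tau=0$, for some $\mu\geq\sigma$. Since
$\sigma\mapsto\mu$ is a bijection, $\mu=\sigma$.

The small arc $(t,\eta)=-i\varrho(\cos\theta,\sin\theta)$, with
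$\pi/2\leq\theta\leq\pi$, joins the edges $q=1$ and $\tau=0$. Along it,
$(-i\varrho)^{-j}\hat H_j$ converges uniformly to $h_j(\cos\theta,\sin\theta)$ as
$\varrho\to0$. By Lemma~\ref{lem: simple}, the eigenline of the $h_j$ which is
$s_\sigma$ at $\theta=\pi/2$ is $p_\sigma$ at $\theta=\pi$.

Finally, the involution $p_k\mapsto(-1)^{k-1}p_k$ conjugates $h_j(\delta,\eta)$
to $h_j(\delta,-\eta)=(-1)^jh_j(-\delta,\eta)$. It exchanges $s_\sigma$ with
$s_{\sigma'}$ and fixes each monomial up to sign. This gives the claim for
$\theta=0$. \qed

\medskip
We also need the spectral projectors of $M$. Write $\delta M=\mathsf{D}+\delta
E$, with $E=\cut+\tau\,\join$. The operator $\mathsf{D}$ is diagonal and
holomorphic, and equals $n\hbar W$ at $\delta=0$. The projector of $\delta M$
for the eigenvalues near $n\hbar w$ is holomorphic at $\delta=0$, and is given by
\begin{equation}\label{eqn: paths}
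\Pi_w=\sum_{l\geq0}\frac{\delta^l}{2\pi i}\oint\mathsf{R}\,(E\mathsf{R})^l\,dz,
\qquad\mathsf{R}=(z-\mathsf{D})^{-1},
\end{equation}
where the contour is a small circle about $n\hbar w$. A matrix entry of the
$l$-th term is a sum over paths of partitions with $l$ steps, each a cut or a
join. A path contributes only if it visits a partition of $n$-weight $w$.

\medskip
\textsc{Proof of Theorem~\ref{thm: wall}:} Fix $d$. We begin with small $\tau$.
By Lemma~\ref{lem: simple}, the operators $\hat A_j$ and $\hat H_j$ have simple
joint spectrum on $\F_d$ for all small real $(\delta,\eta)\neq0$. So the
eigenlines extend across $t_0$. Going around a small half circle and applying
Lemma~\ref{lem: half circle}, we obtain (i).

Now set $\delta=0$. The polar and constant terms of their commutators with $\hat
M$ show that $\hat A_j$ and $\hat H_j$ commute with $W$, and with the part of
the constant term of $\hat M$ which commutes with $W$. A cut or join preserves
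$W$ only if all three of its indices are divisible by $n$, or none is. So this
part has the form
\begin{equation}\label{eqn: split}
M'\otimes1+n^{3/2}\eta\,(1\otimes F).
\end{equation}

The eigenvalues of $\hat A_0$ count the bounded roots. On $\F'_m\otimes\F''$
they equal $m$ at $\tau=0$, hence for all $\tau\in[0,1]$. By
Proposition~\ref{prop: estimate}(ii), each $\hat A_j$ is a bounded operator on
$\F'_m\otimes\F''$. Lemma~\ref{lem: bounded}, applied to its matrix entries in a
basis of $\F'_m$, shows that $\hat A_j=A_j'\otimes1$.

For small $\tau$, the $A_j'$ have simple joint spectrum on $\F'_m$, with
eigenvectors $v_\rho$ tending to multiples of $p_\rho$. These are also
eigenvectors of $M'$. The $\hat H_j$ preserve $v_\rho\otimes\F''$, and commute
there with $F$ by (\ref{eqn: split}). By Proposition~\ref{prop: Schur}, the
joint eigenvectors are the $v_\rho\otimes s_\sigma$. Together with
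Lemma~\ref{lem: half circle}, this proves (ii) for small $\tau$.

For (iii), put $w=|\sigma|$ and $m=|\rho|$. A path from $(1^d)$ needs at least
$(n-1)w$ steps to reach $n$-weight $w$. The shortest paths consist of joins and
end at $(n^w,1^m)$. All their earlier partitions have smaller $n$-weight, so
they all make positive contributions to (\ref{eqn: paths}). Hence
\[
\Pi_w\one=\delta^{(n-1)w}\bigl(\kappa_w\,p_n^wp_1^m+O(\delta)\bigr),\qquad
\kappa_w>0 .
\]
Since $(s_\sigma,p_n^w)\neq0$, it remains to see that $(v_\rho,p_1^m)\neq0$. By
Lemma~\ref{lem: Lax}, $P_\rho$ is regular at $t_0$ and $P_\rho(\e_1)\neq0$ there.
It is a joint eigenvector of multiplicity one for the $A_j$ on $\F_m$ at
$\delta=\tau=0$. So its line is the limit of the line of $Uv_\rho$ as
$\tau\to0$. This proves (iii) for small $\tau$.

To reach all $\tau\in(0,1]$, define a new product
\[
x\circ y=\sum_w\delta^{(n-1)w}\,\Pi_w(x*y),\qquad\text{with unit}\quad
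\one^\circ=\sum_w\delta^{-(n-1)w}\,\Pi_w\one .
\]
The unit is holomorphic at $\delta=0$, and the product is meromorphic with poles
at most along $\delta=0$. Real unit vectors on distinct eigenlines are
orthogonal with product zero, and they satisfy $v\circ v=v/\langle
v,\one^\circ\rangle$. By (iii), the product is bounded as $\delta\to0$ for each
small $\tau>0$. Its polar coefficients are analytic in $\tau$, so they vanish on
all of $(0,1]$.

Thus $\circ$ is an analytic family of real commutative algebras with unit, for
which $\langle\,,\rangle$ is invariant and positive definite. Such an algebra is
isomorphic to $\R^{p(d)}$. So its idempotents are analytic across $t_0$ and are
never orthogonal to the unit. This gives the extension, (i) and (iii) for all
$\tau\in(0,1]$. Let $Uv_\rho$ span the eigenline with label $\rho$ at $t_0$. Then
(ii) is an analytic identity in $\tau$, so it also persists. \qed

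\medskip
By \cite{OP-Hilb}, Theorem~\ref{thm: wall} also computes the monodromy of the
idempotents of the quantum cohomology of $\operatorname{Hilb}^d(\C^2)$ around
the unit circle, for positive $t_2/t_1$. It is the ordered product of the $T_n$
over the Farey fractions $a/n$ of order $d$ in $[0,1)$.

\section{Analysis of the Calabi-Yau cap}\label{sec: cap}

Let $\tau=1$. By Theorem~\ref{thm: wall}, there are real analytic unit vectors
$v_\alpha(t)$, defined for all $t\in\R$, which span the eigenlines and satisfy
$v_\alpha(0)=s_\alpha$. The label of $v_\alpha(t)$ is $\alpha[t]$. By (B), the
idempotents of $Z_d(-)$ are the Taylor series of $t^d(v_\alpha,C)\,v_\alpha$.
The square norm of an idempotent is $\lambda_\alpha^{-1}$, so
\begin{equation}\label{eqn: Lambda}
\Lambda_\alpha=(v_\alpha,C)^{-2}.
\end{equation}

\begin{lemma}\label{lem: determinant}
For real $t$ off the walls,
\[
\prod_{\alpha\vdash d}\left|\frac{(v_\alpha,C)}{(v_\alpha,\one)}\right|
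=\prod_{\alpha\vdash d}\ \prod_{h}\frac{h}{|2\sin(ht/2)|},
\]
where $h$ runs over the hook lengths of $\alpha$.
\end{lemma}

\textsc{Proof:} The left side is the modulus of the determinant of
multiplication by $C$. By (B) and (C), this determinant is a unit of
$\C(q^{1/2})[\tau^{\pm1}]$, hence a power of $\tau$ times a function of $t$. So we
may compute its modulus at $\tau=-1$. There the eigenvectors are $s_\alpha(ip)$,
and the eigenvalues are $s_\alpha(ic_1,ic_2,\dots)/s_\alpha(i\e_1)$. We have
\[
ic_k=(-1)^{k-1}\frac{q^{k/2}}{1-q^k}.
\]
The result follows from the hook formulas for $\dim R_\alpha$ and for
$s_{\alpha'}(q^{1/2},q^{3/2},\dots)$, see \cite[I.3]{Macdonald}. \qed

\begin{lemma}\label{lem: cap}
Let $t_0=2\pi a/n$ and $d=m+nw$. The following limits exist, and
\[
\lim_{\delta\to0}\delta^w\,\Pi_wC_d=\pm\frac{p_n^w}{n^{2w}\,w!}\,
\lim_{\delta\to0}\Pi_0C_m .
\]
\end{lemma}

\textsc{Proof:} Let $\ell_n(\mu)$ be the number of parts divisible by $n$. The
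coefficient of $p_\mu$ in $C$ has a pole of order $\ell_n(\mu)$. A cut or join
changes $\ell_n$ by at most $1$, and a partition of $n$-weight $w$ has
$\ell_n\leq w$. So every path in (\ref{eqn: paths}) contributes $O(\delta^{-w})$
to $\Pi_wC$. This order is attained only by paths which lower $\ell_n$ at every
step and end in $\F'p_n^w$.

Let $E^-$ be the part of $E$ which lowers $\ell_n$. Let $C^-$ be obtained from
$\sum_dC_d=\exp\sum c_kp_k/k$ by replacing each $c_k$ with its leading Laurent
coefficient. The limit on the left is then the component in $\F'_mp_n^w$ of
\[
\sum_l\frac{1}{2\pi i}\oint\mathsf{R}_0\,(E^-\mathsf{R}_0)^l\,C^-\,dz,\qquad
\mathsf{R}_0=(z-n\hbar W)^{-1}.
\]
No step of $E^-$ creates a part equal to $n$, so $\partial_n$ commutes with
$E^-$. It lowers $W$ by $1$ and multiplies $C^-$ by $\pm n^{-2}$. Applying
$\partial_n^w/w!$ therefore gives $\pm n^{-2w}/w!$ times the same expression for
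$w=0$. \qed

\medskip
\textsc{Proof of Theorem~\ref{thm: main}:} Off the walls, each $(v_\alpha,C)$ is
real analytic, and it is nonzero by Lemma~\ref{lem: determinant}. By (\ref{eqn:
Lambda}), this gives (i).

Let $t_0=2\pi a/n$ be a wall, and let $w_\alpha$ be the $n$-weight of
$\alpha[t_0]$. Then $v_\alpha$ lies in the image of the symmetric projector
$\Pi_{w_\alpha}$. By Lemma~\ref{lem: cap}, $(v_\alpha,C)$ has a pole of order at
most $w_\alpha$. By Theorem~\ref{thm: wall}(iii), the factor indexed by $\alpha$
on the left side of Lemma~\ref{lem: determinant} has a pole of order at most
$nw_\alpha$.

By the Murnaghan-Nakayama rule, $(s_\alpha,k\,p_k\partial_ks_\alpha)$ is the
number of hooks of length $k$ in $\alpha$. So the right side of Lemma~\ref{lem:
determinant} has a pole of order exactly
\[
\operatorname{tr}_{\F_d}(nW)=n\sum_\alpha w_\alpha .
\]
All the bounds are therefore attained, and $(v_\alpha,C)$ has a pole of order
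exactly $w_\alpha$. Thus $\Lambda_\alpha$ is analytic at $t_0$, with a zero of
order $2w_\alpha$. In particular $\Lambda_\gamma(t_0)>0$ in (ii).

With $w=w_\alpha$, we have $v_\alpha(t_0)=\pm v_\gamma(t_0)\otimes s_\sigma$ and
$(s_\sigma,p_n^w)=n^{w/2}\dim R_\sigma$. Lemma~\ref{lem: cap} gives
\[
\lim_{\delta\to0}\delta^w(v_\alpha,C_d)=\pm\frac{\dim R_\sigma}{n^{3w/2}\,w!}\,
\lim_{\delta\to0}(v_\gamma,C_{d-nw}),
\]
which is (ii). Finally, the shift $t\mapsto t+2\pi$ preserves the eigenlines and
their labels, and multiplies $C$ by $(-1)^d$. This gives (iii). \qed

\medskip
\textsc{Proof of Corollary~\ref{cor: distinct}:} For small $t>0$ we have
$\alpha[t]=\alpha'$, whose largest part is $\ell(\alpha)$. The walls in
$(0,2\pi/\ell(\alpha))$ have larger denominators, which gives the first claim.

Suppose $\Lambda_\alpha$ and $\Lambda_\beta$ have the same order at $2\pi/n$ for
$2\leq n\leq d$. We show by descending induction that $\alpha[2\pi/n]$ and
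$\beta[2\pi/n]$ have the same parts greater than $n$. This is clear for $n=d$.
If it holds for some $n\geq2$, then the equality of the $n$-weights shows that
they also have the same number of parts equal to $n$. The walls in
$[2\pi/n,2\pi/(n-1))$ have denominators at least $n$, so crossing them involves
only parts of size at least $n$. This proves the claim for $n-1$. For $n=1$ we
get $\alpha[2\pi]=\beta[2\pi]$, so $\alpha=\beta$.

The claim about recursions follows from the Vandermonde determinant. The zeros
of order $2d$ are exactly the multiples of $2\pi$, so every period is such a
multiple. The last claim then follows from Theorem~\ref{thm: main}(iii). \qed

\medskip
\textsc{Proof of Corollary~\ref{cor: BPS}:} By (C), the function
$t^{d(2g-2)}Z_d(g)=\sum\Lambda_\alpha^{g-1}$ is rational in $q$, and its poles in
$\C^*$ lie on the unit circle. By Theorem~\ref{thm: main} there are none. It is
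even in $t$, since the virtual dimensions are even, so it is a polynomial in
$\sin^2(t/2)$. For $t\notin2\pi\Z$, the term with $\alpha[t]=(1^d)$ is positive.
Taking the logarithm and applying M\"obius inversion preserves polynomiality in
each degree. \qed

\medskip
Our method is confined to real $t$. It does not locate the complex branch points
of the $\Lambda_\alpha$, and it does not decide whether those of a given degree
are all branches of one algebraic function.

\appendix
\section{The proof of the estimates for the roots}\label{appendix}

We prove Proposition~\ref{prop: estimate}. The numerator and denominator of $S$
differ by the constant $2\tau\hbar$. So, as $Y\to\infty$ and uniformly for
$0<\tau\leq1$,
\[
\log S(Y)=O(\tau|Y|^{-3}),\qquad\log\phi(Y)=\frac\hbar Y+O(|Y|^{-2}).
\]

Suppose (i) fails along a sequence of parameters and eigenlines with
$\delta\to0$. Put $z_j=Y_j-Y_*$. After passing to a subsequence, there is an
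index $k$ with
\begin{equation}\label{eqn: failure}
Y_k\to\infty,\qquad\frac{|z_k|^2}{1+\sqrt\tau/|\delta|}\to\infty .
\end{equation}
We may also assume that all of $Y_j$, $Y_j-Y_l$, $Y_j/Y_k$ and $z_j/z_k$ converge
in $\C\cup\{\infty\}$.

A \textbf{cluster} is a maximal set of unbounded roots at bounded distance from
each other. For a cluster $I$, the right side of (\ref{eqn: subset}) tends to
$1$. Hence $n$ divides $|I|$. Now let $I$ be any union of clusters, at distance
$L$ from the remaining roots. Then $q^{|I|}=e^{i\delta|I|}$, and the logarithm of
(\ref{eqn: subset}) reads
\begin{equation}\label{eqn: log}
\sum_{j\in I}\bigl(\log\phi(Y_j)-i\delta\bigr)=O(\tau L^{-3}).
\end{equation}

First take $I=\{j:Y_j/Y_k\to1\}$. Then $L$ is at least a constant multiple of
$|Y_k|$, and (\ref{eqn: log}) gives
\begin{equation}\label{eqn: first step}
\frac{\hbar}{Y_k}\,(1+o(1))=i\delta .
\end{equation}
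So $Y_k/Y_*\to1$, that is, $z_k=o(Y_*)$.

Next take $I=\{j:z_j/z_k\to1\}$. This is a union of clusters, since
$z_k\to\infty$ and $z_k=o(Y_*)$. Now $L$ is at least a constant multiple of
$|z_k|$. For $j\in I$,
\[
\log\phi(Y_j)-i\delta=\log\phi(Y_j)-\log\phi(Y_*)
=-\frac{\hbar z_k}{Y_*^2}\,(1+o(1)).
\]
So (\ref{eqn: log}) gives $\delta^2|z_k|^4=O(\tau)$. This contradicts (\ref{eqn:
failure}) and proves (i).

For (ii), let $\delta\to0$ with $\tau$ fixed. The factors $S$ between a bounded
and an unbounded root tend to $1$. So any limit $(Y_1,\dots,Y_m)$ of the bounded
roots satisfies (\ref{eqn: subset}) by itself, with $q=e^{it_0}$, whenever no
denominator vanishes. This condition does not involve $d$. If the tuples
satisfying it formed an unbounded set, the argument above would apply with
$\delta=0$. It would give (\ref{eqn: first step}) with right side zero, which is
impossible. \qed

\begin{thebibliography}{99}

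\bibitem{AO}
M.~Aganagic and A.~Okounkov.
\newblock Quasimap counts and Bethe eigenfunctions.
\newblock {\em Mosc. Math. J.}, 17:565--600, 2017.

\bibitem{BP-BPS}
J.~Bryan and R.~Pandharipande.
\newblock BPS states of curves in Calabi-Yau 3-folds.
\newblock {\em Geom. Topol.}, 5:287--318, 2001.

\bibitem{BP-TQFT}
J.~Bryan and R.~Pandharipande.
\newblock Curves in Calabi-Yau threefolds and topological quantum field theory.
\newblock {\em Duke Math. J.}, 126:369--396, 2005.

\bibitem{BP-rigidity}
J.~Bryan and R.~Pandharipande.
\newblock On the rigidity of stable maps to Calabi-Yau threefolds.
\newblock {\em Geom. Topol. Monogr.}, 8:97--104, 2006.

\bibitem{BP-local}
J.~Bryan and R.~Pandharipande.
\newblock The local Gromov-Witten theory of curves.
\newblock {\em J. Amer. Math. Soc.}, 21:101--136, 2008.

\bibitem{Buryak-Rossi}
A.~Buryak and P.~Rossi.
\newblock Double ramification cycles and quantum integrable systems.
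\newblock {\em Lett. Math. Phys.}, 106:289--317, 2016.

\bibitem{Dobrovolska}
G.~Dobrovolska.
\newblock Some remarks on combinatorial wall-crossing.
\newblock Preprint.

\bibitem{HKRW}
I.~Halacheva, J.~Kamnitzer, L.~Rybnikov, and A.~Weekes.
\newblock Crystals and monodromy of Bethe vectors.
\newblock {\em Duke Math. J.}, 169:2337--2419, 2020.

\bibitem{Ionel-Parker}
E.-N. Ionel and T.~H. Parker.
\newblock The Gopakumar-Vafa formula for symplectic manifolds.
\newblock {\em Ann. of Math. (2)}, 187:1--64, 2018.

\bibitem{KAS}
Y.~Kodama, M.~J. Ablowitz, and J.~Satsuma.
\newblock Direct and inverse scattering problems of the nonlinear intermediate
long wave equation.
\newblock {\em J. Math. Phys.}, 23:564--576, 1982.

\bibitem{Macdonald}
I.~G. Macdonald.
\newblock {\em Symmetric functions and Hall polynomials}.
\newblock Oxford University Press, second edition, 1995.

\bibitem{MPT}
D.~Maulik, R.~Pandharipande, and R.~P. Thomas.
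\newblock Curves on K3 surfaces and modular forms.
\newblock {\em J. Topol.}, 3:937--996, 2010.

\bibitem{OP-DT}
A.~Okounkov and R.~Pandharipande.
\newblock The local Donaldson-Thomas theory of curves.
\newblock {\em Geom. Topol.}, 14:1503--1567, 2010.

\bibitem{OP-Hilb}
A.~Okounkov and R.~Pandharipande.
\newblock Quantum cohomology of the Hilbert scheme of points in the plane.
\newblock {\em Invent. Math.}, 179:523--557, 2010.

\bibitem{PP-rationality}
R.~Pandharipande and A.~Pixton.
\newblock Descendents on local curves: rationality.
\newblock {\em Compos. Math.}, 149:81--124, 2013.

\bibitem{PP-toric}
R.~Pandharipande and A.~Pixton.
\newblock Gromov-Witten/Pairs descendent correspondence for toric 3-folds.
\newblock {\em Geom. Topol.}, 18:2747--2821, 2014.

\bibitem{Schimpf}
M.~Schimpf.
\newblock Stable pairs on local curves and Bethe roots.
\newblock arXiv:2409.09508.

\end{thebibliography}

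\end{document}
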